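\documentclass[a4paper,10pt,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Global cosmological evolution in quadratic gravity with a general nonideal fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The beginning and the end of the expanding flat Friedmann solutions of $f(R)=R+\zeta R^2$, $\zeta>0$, are classified for a general barotropic fluid and for all initial data, without assuming the null energy condition. If the density grows without bound as $a\to\infty$, a big rip occurs if and only if $\int^\infty(\rho\ln a)^{-1/4}\,da/a$ converges. For $\rho+P\sim-A\rho^\gamma$ this moves the onset of the big rip from the general relativistic value $\gamma=1/2$ to $\gamma=2/3$. If the fluid can be traced back to $a=0$, all solutions outside a closed null set start with a big bang, which is radiation-like if and only if $\int_0\rho\,a^7da$ converges. Past-eternal inflationary solutions exist if $\rho+P\le1/(72\zeta)$ at early times, and this constant is sharp. Solutions that expand forever with bounded density are shown to approach de Sitter or Minkowski space. As an application, the past and the future of the Redlich-Kwong, Berthelot and Dieterici models are obtained for all values of their parameters.
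\end{abstract}

\maketitle

\section{Introduction}

The Lagrangian $f(R)=R+\zeta R^2$ produces inflation without an inflaton \cite{star}, while fluids with a nonlinear equation of state can account for the late-time acceleration \cite{cardone}. Chakraborty and Gregoris \cite{CG} combined the two ingredients for the Redlich-Kwong, (modified) Berthelot and Dieterici fluids. They located de Sitter, radiation-like and big rip fixed points, studied their local stability, and indicated where singularities may lie in the phase space. They also asked which of these features do not depend on the fluid. A local analysis, however, does not tell which solutions reach a given fixed point or singularity.

Global results are available for simpler sources. Alho, Carloni and Uggla \cite{ACU} described the whole vacuum solution space, and Alho, Lima and Mena \cite{ALM} recently did the same for the pure $R^2$ theory with a linear equation of state $P=w\rho$, $-1/3<w<1$. For ordinary matter, the $t^{1/2}$ singularity and the late-time oscillations of the curvature have long been known from asymptotic and perturbative arguments \cite{RR,star,BO,ADR}.

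For phantom fluids two different answers are found in the literature. The $R^2$ term is often said to cure future singularities \cite{ANO,NO,review}. On the other hand, Carlson, Anderson, Einhorn, Hicks and Lundeen \cite{carlson}, in the work closest to ours, studied general phantom fluids in semiclassical gravity, where the $R^2$ term is accompanied by an $H^4$ term due to the conformal anomaly. For the sign of $\zeta$ considered here, they showed that every big rip of general relativity survives and that every little rip becomes a big rip. They also showed that singularities at a finite scale factor can be softened.

In this paper we treat the classical theory $R+\zeta R^2$ with a general $P(\rho)$ and arbitrary initial data. There are two main results, both new to our knowledge. Theorem \ref{t:rip} is a necessary and sufficient condition for a big rip, with no assumption on how regularly the density grows. It shows that neither answer above holds in this theory: some big rips are removed, others are not, and none is created. Theorem \ref{t:past} shows that the big bang is generic, decides when it is radiation-like, and gives the sharp bound on $\rho+P$ under which it can be avoided. We also turn the local attractors of \cite{CG} into global ones, and correct some conclusions of that paper.

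Our starting point is the variable $H^{3/2}$, a variant of the substitution of Ruzmaikina and Ruzmaikin \cite{RR}; a similar one is used for the vacuum in \cite{AHO}. It reduces the field equations to a single damped oscillator, in which the fluid appears only through a monotone coefficient.

The paper is arranged as follows. Sect. \ref{s:basic} states the equations and the assumptions. Sect. \ref{s:dyn} derives the oscillator and finds its attractors, and Sect. \ref{s:sing} classifies the singularities. Sect. \ref{s:gen} applies the results to the three fluids of \cite{CG}, and Sect. \ref{s:concl} concludes. The longer proofs are in Appendices \ref{a:late}--\ref{a:past}.

\section{Basic equations and assumptions}\label{s:basic}

We set $8\pi G=1$, $\zeta>0$ and $ds^2=-dt^2+a^2(t)\,d{\bf x}^2$. With $H=\dot a/a$, $R=6\dot H+12H^2$ and $F=1+2\zeta R$, the Friedmann equation is
\begin{equation}\label{friedF}
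3FH^2+3H\dot F=\rho+\tfrac12\zeta R^2 ,
\end{equation}
or equivalently
\begin{equation}\label{fried}
3H^2+18\zeta\,(6H^2\dot H+2H\ddot H-\dot H^2)=\rho .
\end{equation}
The fluid obeys $\dot\rho=-3H(\rho+P)$. For $H\ne0$ the remaining field equation follows by differentiating (\ref{fried}), and it can be written as
\begin{equation}\label{ray}
6\zeta\,(\ddot u+3H\dot u)=\left(u-\tfrac12\right)^2+\tfrac14\left[72\zeta(\rho+P)-1\right],
\qquad u:=-36\zeta\dot H .
\end{equation}
We write $w=P/\rho$ and $w_{\rm eff}=-1-2\dot H/(3H^2)$.

We assume that $P(\rho)$ is $C^1$ on an open interval $I\subset(0,\infty)$ which contains the initial density. A finite positive endpoint of $I$ is assumed to be a pole, meaning that $|P|\to\infty$ there. If the solution approaches $\rho=0$, we assume that $w$ stays bounded in that limit. The fluids of \cite{CG}, for which $\alpha>0$, satisfy these assumptions:
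\begin{subequations}\label{eos}
\begin{align}
w&=\beta\,\frac{1-\chi}{1+\chi}, & \chi&=(\sqrt2-1)\alpha\rho && \text{(Redlich-Kwong)},\\
w&=\frac{\beta}{1+\chi}, & \chi&=\alpha\rho && \text{(Berthelot)},\\
w&=\beta\,\frac{e^{2(1-\chi)}}{2-\chi}, & \chi&=\alpha\rho && \text{(Dieterici)}.
\end{align}
\end{subequations}
In the last case $I$ is one of the two sides of $\chi=2$.

Let $N=\ln a$, with $a=1$ initially, and let a prime denote $d/dN$. The equation $\rho'=-3(\rho+P)$ is scalar and autonomous. Its maximal solution, defined on an interval $(N_-,N_+)$, is therefore constant or strictly monotone. At each end of the interval exactly one of the following occurs:
\begin{itemize}
\item[(a)] $|N|\to\infty$ and $\rho\to\rho_*\in I$, where $\rho_*+P(\rho_*)=0$;
\item[(b)] $|N|\to\infty$ and $\rho\to0$;
\item[(c)] $|N|\to\infty$ and $\rho\to\infty$;
\item[(d)] $N$ has a finite limit and $\rho\to\infty$;
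\item[(e)] $N$ has a finite limit and $\rho$ tends to a pole.
\end{itemize}
The case is read off from the quadrature $N=-\int d\rho/[3(\rho+P)]$, without solving the gravitational equations. Our task is to find the geometry in each case.

Given the initial density, the free data are $H$ and $\dot H$. The words ``null set'' and ``almost every'' refer to Lebesgue measure on these two data. The letters $c,C$ denote positive constants which may change from line to line.

\section{Global analysis of the dynamics}\label{s:dyn}

\subsection{Reduction to a damped oscillator in dimensionless variables}

At a zero of $H$, Eq. (\ref{fried}) would give $\rho=-18\zeta\dot H^2\le0$. Hence $H$ never vanishes, and there is no bounce, as is well known \cite{AHO,carlson}. Up to time reversal we may take $H>0$. Equation (\ref{friedF}) then says that $aF$ is strictly increasing, so the no-ghost condition $F>0$ is preserved towards the future, as in \cite{ACU,ALM}. We do not impose this condition: towards the past, solutions are continued through $F=0$, where (\ref{fried}) is regular.

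Define
\begin{equation}
\tau=\frac{t}{\sqrt{8\zeta}},\qquad h=\sqrt{8\zeta}\,H,\qquad \varrho=\frac{8\zeta\rho}{3},\qquad v=h^{3/2}.
\end{equation}
The bracket in (\ref{fried}) equals $\frac43H^{5/2}[(H^{3/2})''+3(H^{3/2})']$. The Friedmann equation therefore becomes
\begin{equation}\label{osc}
v''+3v'=\mathcal F,\qquad \mathcal F:=\varrho(N)\,v^{-5/3}-v^{-1/3}=(\varrho-h^2)\,v^{-5/3},
\end{equation}
and the geometry is recovered from
\begin{equation}\label{dict}
d\tau=\frac{dN}{h},\qquad \dot H=\frac{v^{1/3}v'}{12\zeta},\qquad R=\frac{v^{1/3}(v'+3v)}{2\zeta}.
\end{equation}

Three properties of (\ref{osc}) will be used repeatedly. First, $\mathcal F$ is negative only where $h^2>\varrho$, and so
\begin{equation}\label{force}
\mathcal F\ge-\varrho^{-1/4}.
\end{equation}
Second, the flow from $0$ to $N$ multiplies areas in the $(v,v')$ half-plane by $e^{-3N}$. Third, the energy
\begin{equation}\label{energy}
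E=\frac12v'^2+\frac32h+\frac{3\varrho}{2h}
\qquad\text{satisfies}\qquad
E'=-3v'^2+\frac{3\varrho'}{2h}.
\end{equation}

\begin{lemma}\label{l:ex}
Every solution of (\ref{osc}) exists, with $v>0$, on the whole of $(N_-,N_+)$.
\end{lemma}

\begin{proof}
By (\ref{energy}), $|E'|\le(6+|\varrho'|/\varrho)E$. Hence $E$ is bounded on compact subintervals, and so are $v$, $1/v$ and $v'$.
\end{proof}

Singularities can thus occur only at the ends (a)--(e).

\subsection{Late-time attractors for bounded density}

\begin{theorem}\label{t:late}
If the future end is of type (a) or (b), every solution exists for all later times and $\dot H\to0$. Moreover, $3H^2\to\rho_*$ in case (a), and $H\to0$ in case (b).
\end{theorem}

\begin{proof}
In case (a) we have $(\ln E)'\le|\varrho'|/\varrho$, which is integrable because $\varrho$ is monotone with a positive limit. Thus $v$, $1/v$, $v'$ and $v''$ are bounded, and (\ref{energy}) gives $\int^\infty v'^2dN<\infty$. A uniformly continuous function with a convergent integral tends to zero. Applying this first to $v'^2$ and then to $v''$, we get $v'\to0$ and $v''\to0$. Then $h^2-\varrho\to0$ by (\ref{osc}).

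In case (b) the energy decreases, so $v$ and $v'$ are bounded and $\int^\infty v'^2dN<\infty$. Equation (\ref{osc}) implies
\begin{equation}
\left(v^{5/3}v'+\tfrac98v^{8/3}\right)'=\tfrac53hv'^2+\varrho-h^2,\qquad
\left(vv'+\tfrac32v^2\right)'=v'^2+\frac{\varrho}{h}-h .
\end{equation}
Average over $[0,N]$ and let $N\to\infty$. By the first identity the mean of $h^2$ tends to zero, and hence so does that of $h$. By the second, so does the mean of $\varrho/h$. The mean of the monotone function $E$ therefore tends to zero, and $E\to0$.

In both cases $h$ is bounded, so $\tau\to\infty$, and $\dot H\to0$ by (\ref{dict}).
\end{proof}

In case (b) the fluid competes with the oscillations of the curvature, which are known to gravitate like dust \cite{star}. The next statement, proved in Appendix \ref{a:late}, settles the competition globally.

\begin{proposition}\label{p:rate}
Let the future end be of type (b), and let $dP/d\rho\to w_0>-1$ as $\rho\to0$.
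\begin{enumerate}
\item If $w_0<0$, every solution has $3H^2/\rho\to1$ and $\ln a/\ln t\to2/[3(1+w_0)]$.
\item If $w_0\ge0$, almost every solution has $\ln a/\ln t\to2/3$.
\end{enumerate}
\end{proposition}

\subsection{Power-law attractors for unbounded density}

\begin{proposition}\label{p:scal}
Consider an end of type (c) at which $w$ has a finite limit $w_\infty$. Suppose that it is a future end with $w_\infty<-1$, or a past end with $w_\infty>5/3$. Then every solution satisfies, at that end,
\begin{equation}\label{scal}
w_{\rm eff}\to\frac{w_\infty-1}{2},\qquad
\frac{\rho}{\zeta H^4}\to\frac{81}{8}(1+w_\infty)(3w_\infty-5).
\end{equation}
\end{proposition}

The proof is in Appendix \ref{a:scal}. For the Redlich-Kwong fluid $w_\infty=-\beta$, and (\ref{scal}) is the fixed point $\mathcal P_3$ of \cite{CG}.

\section{Classification of the singularities}\label{s:sing}

We use the terminology of \cite{NOT} for singularities at a finite time. At a big rip (Type I) both $a$ and $H$ diverge. At the other types $a$ has a finite positive limit, and the first quantity to diverge is $H$ (Type III), $\dot H$ (Type II), or a higher derivative of $H$ (Type IV). At a little rip \cite{FLS}, $H$ diverges only as $t\to\infty$. At a big bang, $a\to0$ and $H\to\infty$ at a finite time in the past.

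\subsection{Big rip versus little rip}

\begin{theorem}\label{t:rip}
Let the future end be of type (c). Then $H\to\infty$ and $R\to\infty$ along every solution. If
\begin{equation}\label{J}
J:=\int_1^\infty\frac{dN}{[N\rho(N)]^{1/4}}
\end{equation}
is finite, every solution ends in a big rip. If $J=\infty$, every solution exists for all later times and ends in a little rip.
\end{theorem}

The proof is in Appendix \ref{a:rip}. The form of $J$ can be guessed by dropping $v''$ and $v^{-1/3}$ from (\ref{osc}), which gives $h^4\propto\int\varrho\,dN$. This approximation is not valid in general, because a sudden rise of the density makes $h$ overshoot. The main step of the proof shows that the overshoots cannot change the outcome.

Writing $\rho^{-1/4}=\frac14\int_\rho^\infty r^{-5/4}dr$ and exchanging the integrals, we obtain the criterion in terms of the equation of state alone:
\begin{equation}
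J<\infty\quad\Longleftrightarrow\quad
\int_{\rho_0}^\infty\left(\int_{\rho_0}^{\rho}\frac{dr}{|r+P(r)|}\right)^{3/4}\frac{d\rho}{\rho^{5/4}}<\infty ,
\end{equation}
where $\rho_0$ is the initial density. It does not involve the value of $\zeta>0$.

In general relativity a big rip occurs if and only if $\int^\infty\rho^{-1/2}dN<\infty$. Since the integrand of (\ref{J}) is decreasing, $J<\infty$ forces $\rho/N^3\to\infty$. Therefore the $R^2$ term never turns a little rip into a big rip. The opposite does happen. If $\rho+P\sim-A\rho^\gamma$ with $A>0$ and $\gamma<1$, then $\rho$ grows as $N^{1/(1-\gamma)}$, and $J<\infty$ exactly when $\gamma>2/3$. The general relativistic condition is $\gamma>1/2$ \cite{NOT,stef}.

As a check at the borderline, $H=e^{kt}$ with $k>0$ solves (\ref{fried}) with $\rho=108\zeta kH^3+(3+18\zeta k^2)H^2$. This is a little rip, and its fluid has $\rho+P\sim-108\zeta k^2H^2$, that is, $\gamma=2/3$.

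\subsection{Singularities at a finite scale factor}

The alternatives in the next statement were found for the future of the semiclassical theory in \cite{carlson}, and we do not claim them as new. We include a proof because we need them without the anomaly term and in both directions of time.

\begin{proposition}\label{p:fin}
Let $N_s$ be a finite end, past or future. Every solution reaches it in a finite time, and $H$ has a limit in $(0,\infty]$ there. In case (e), $H$, $\dot H$ and $\ddot H$ have finite limits, while $12\zeta\dddot H=-P+O(1)$ diverges. In case (d), let $J_0=\int\rho\,dN$ and $J_1=\int|N_s-N|\,\rho\,dN$, both taken near $N_s$. The singularity is of Type III if $J_1=\infty$, of Type II if $J_1<\infty=J_0$, and of Type IV if $J_0<\infty$.
\end{proposition}

\begin{proof}
In case (e), $|\varrho'|/\varrho$ is integrable up to $N_s$. The proof of Lemma \ref{l:ex} then bounds $v$, $1/v$ and $v'$, and (\ref{osc}) shows that $v$, $v'$ and $v''$ converge. The claim on $\dddot H$ follows from (\ref{ray}).

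In case (d), put $s=\sigma N$, with the sign $\sigma=\pm1$ chosen so that $s$ increases to the end $s_*$. Then
\begin{equation}\label{intform}
(e^{3\sigma s}v_s)_s=e^{3\sigma s}\mathcal F .
\end{equation}
The right-hand side is bounded below by (\ref{force}). Hence $v_s$ has a limit in $(-\infty,\infty]$, and $v$ has a limit $v_*\in[0,\infty]$. If $v_*=0$, then $v_s$ is bounded and $v\le C(s_*-s)$. This gives $\mathcal F\ge c(s_*-s)^{-5/3}$ near $s_*$, so that $v_s\to\infty$, a contradiction. Thus $v_*>0$ and the elapsed time is finite.

If $v_*=\infty$, then $v_s\to\infty$ and $\mathcal F\le C\varrho$, and integrating (\ref{intform}) twice shows that $J_1=\infty$. If $v_*<\infty$, then $c\varrho\le\mathcal F\le C\varrho$ near $s_*$. Integrating twice gives $J_1<\infty$. Integrating once shows that $v_s$, and hence $\dot H$, stays finite if and only if $J_0<\infty$. In that case $36\zeta H\ddot H=\rho+O(1)$ diverges.
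\end{proof}

Table \ref{tab:power} collects the results for power laws. For $\gamma>1$ it uses the fact that $\rho$ grows as $(N_s-N)^{-1/(\gamma-1)}$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Exponent & General relativity & $R+\zeta R^2$\\
\hline
$\gamma\le1/2$ & little rip & little rip\\
$1/2<\gamma\le2/3$ & big rip & little rip\\
$2/3<\gamma\le1$ & big rip & big rip\\
$1<\gamma\le3/2$ & Type III & Type III\\
$3/2<\gamma\le2$ & Type III & Type II\\
$\gamma>2$ & Type III & Type IV\\
\hline
\end{tabular}
\caption{Fate of all solutions with $\rho\to\infty$ when $\rho+P\sim-A\rho^\gamma$, $A>0$.}
\label{tab:power}
\end{table}

\subsection{Big bang versus past-eternal expansion}

We call a solution \emph{past-eternal} if it exists for all $t\to-\infty$. This is weaker than past geodesic completeness \cite{BGV}.

\begin{theorem}\label{t:past}
Let the past end be of type (a), (b) or (c).
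\begin{enumerate}
\item If $\dot H>-1/(36\zeta)$ at all times, the solution is past-eternal. Otherwise it starts with a big bang at a finite time $t_s$, and $a^2H\to\ell\in(0,\infty]$ there. The limit $\ell$ is finite if and only if
\begin{equation}\label{a7}
\int_0^1\rho\,a^7\,da<\infty .
\end{equation}
In that case the big bang is radiation-like: $a\sim\sqrt{2\ell(t-t_s)}$ and $w_{\rm eff}\to1/3$.
\item The data of the past-eternal solutions form a closed null set.
\item This set is empty if $\liminf_{a\to0}(\rho+P)>1/(72\zeta)$.
\item If $\rho+P\le1/(72\zeta)$ for all small $a$, there is a continuum of past-eternal solutions with $1/(72\zeta)\le-\dot H<1/(36\zeta)$ at early times. They inflate, with $H\to\infty$ and $w_{\rm eff}\to-1$ as $t\to-\infty$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{a:past}. The origin of the threshold is visible in (\ref{ray}): for constant $\rho+P$, that equation admits a constant $u$ exactly when $72\zeta(\rho+P)\le1$. Part 4 always applies to ends of type (a) and (b), where $\rho+P\to0$.

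\section{Discussion of generic and fluid-dependent behavior}\label{s:gen}

To apply the results to the fluids (\ref{eos}), we need only the sign of $1+w$ and the behavior of $w$ at the ends of $I$.

For the Redlich-Kwong fluid, $1+w$ has the sign of $1+\beta+(1-\beta)\chi$. There is a positive root $\chi_*=(\beta+1)/(\beta-1)$ exactly when $|\beta|>1$. At high density $w=-\beta+O(1/\rho)$, so for $\beta\neq1$ an unbounded density behaves as $a^{-3(1-\beta)}$. At a past end of type (c), condition (\ref{a7}) thus reads $\beta>-5/3$. For $\beta=1$, $\rho+P$ increases to $2/[(\sqrt2-1)\alpha]$ towards the past, and $\rho$ grows linearly in $|N|$.

For the Berthelot fluid, $1+w$ has the sign of $\chi-\chi_*$ with $\chi_*=-1-\beta$, and $w\to0$ at high density.

For the Dieterici fluid we take $\beta\ne0$, since $\beta=0$ is dust and is included in the Berthelot family. On $0<\chi<2$ the ratio $w/\beta$ decreases from $e^2/2$ to its minimum $2/e$ at $\chi=3/2$, and then increases to $+\infty$. On $\chi>2$ it increases from $-\infty$ to $0$. The roots of $1+w$ are
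\begin{equation}
\chi_k=2+\tfrac12W_k(2\beta/e^2),\qquad k=0,-1,
\end{equation}
where $W_k$ are the real branches of the Lambert function. The root $\chi_0$ exists for $\beta\ge-e/2$, while $\chi_{-1}$ exists and is positive for $-e/2\le\beta<-2/e^2$.

These facts, together with Theorems \ref{t:late}--\ref{t:past} and Proposition \ref{p:fin}, give Table \ref{tab:fluids}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Fluid & Parameters & Initial density & Past & Future\\
\hline
Redlich-Kwong & $\beta<-1$ & $\chi<\chi_*$ & B$^*$ & de Sitter\\
 & $\beta\le-5/3$ & $\chi>\chi_*$ & B$_\infty$ & de Sitter\\
 & $-5/3<\beta<-1$ & $\chi>\chi_*$ & B & de Sitter\\
 & $-1\le\beta<1$ & any & B & Minkowski\\
 & $\beta=1$, $144\zeta>(\sqrt2-1)\alpha$ & any & B & Minkowski\\
 & $\beta=1$, $144\zeta\le(\sqrt2-1)\alpha$ & any & B$^*$ & Minkowski\\
 & $\beta>1$ & $\chi<\chi_*$ & B$^*$ & Minkowski\\
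 & $\beta>1$ & $\chi>\chi_*$ & B$^*$ & big rip\\
\hline
Berthelot & $\beta<-1$ & $\chi<\chi_*$ & B$^*$ & de Sitter\\
 & $\beta<-1$ & $\chi>\chi_*$ & B & de Sitter\\
 & $\beta\ge-1$ & any & B & Minkowski\\
\hline
Dieterici & $\beta<-e/2$ & $\chi<2$ & B$^*$ & pole\\
 & $-e/2\le\beta<-2/e^2$ & $\chi<\chi_0$ & B$^*$ & de Sitter ($\chi_{-1}$)\\
 & $-2/e^2\le\beta<0$ & $\chi<\chi_0$ & B$^*$ & Minkowski\\
 & $-e/2\le\beta<0$ & $\chi_0<\chi<2$ & B$^*$ & pole\\
 & $\beta<0$ & $\chi>2$ & B & pole\\
 & $\beta>0$ & $\chi<2$ & pole & Minkowski\\
 & $\beta>0$ & $2<\chi<\chi_0$ & pole & de Sitter ($\chi_0$)\\
 & $\beta>0$ & $\chi>\chi_0$ & B & de Sitter ($\chi_0$)\\
\hline
\end{tabular}
\caption{Past and future for arbitrary initial $H>0$ and $\dot H$. B: every solution has a radiation-like big bang. B$^*$: the same, except for a nonempty closed null set of past-eternal solutions. B$_\infty$: every solution has a big bang with $a^2H\to\infty$. Pole: $\dddot H$ diverges at a finite time, with finite curvature. Minkowski: $H,\dot H\to0$. A density equal to a root of $1+w$ always gives B$^*$ and de Sitter.}
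\label{tab:fluids}
\end{table}

The comparison with \cite{CG} is as follows.
\begin{itemize}
\item The radiation-like behavior found there is the generic initial state of every fluid that can be traced back to $a=0$ and satisfies (\ref{a7}). For the dense Redlich-Kwong fluid with $\beta<-5/3$ it is replaced by the power law (\ref{scal}).

\item The basin of the de Sitter point $\mathcal P_2$ is determined by the initial density alone. For the Dieterici fluid, $\mathcal P_2$ is listed in \cite{CG} as existing and stable for $\beta>-2/e^2$. We find that it is unstable for $-2/e^2<\beta<0$, and that there is a further attractor, on the branch $W_{-1}$, for $-e/2<\beta<-2/e^2$.

\item The big rip $\mathcal P_3$, found to be locally stable for $1<\beta\le17/9$, attracts every Redlich-Kwong solution with $\chi>\chi_*$, for every $\beta>1$. The bound $17/9$ comes from requiring $\rho\le3FH^2$, which the field equations do not imply.

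\item The inflationary point $\mathcal P_1$ is the limit $w_{\rm eff}\to-1$, $F\to\infty$, $\rho/(FH^2)\to0$. The solutions constructed for part 4 of Theorem \ref{t:past} start there. In the rows marked B or B$_\infty$ no solution does, and curvature-driven inflation can only be an intermediate stage. For the Redlich-Kwong fluid with $\beta=1$, the answer depends on $\zeta/\alpha$, a ratio which plays no role in the existence and stability conditions of \cite{CG}.

\item The bounce and the Type II and Type V singularities, placed in \cite{CG} at the infinity of the phase space, are not realized by any solution with $\rho>0$. They have $H\to0$ at a finite time, whereas $H$ has a limit in $(0,\infty]$ at every finite-time end. On the other hand, open sets of Dieterici solutions reach the pole, where $\dddot H$ diverges.
\end{itemize}

\section{Conclusion}\label{s:concl}

In $R+\zeta R^2$ gravity, the final state of every expanding flat Friedmann universe, and the initial state of almost every one, can be read off from the function $\rho(a)$. The $R^2$ term removes exactly those big rips for which the integral (\ref{J}) diverges. It does not remove the big bang, except on a null set of data, and even that set is empty when $\rho+P$ stays above $1/(72\zeta)$ by a fixed margin at early times. In terms of the scalaron mass, $m^2=1/(6\zeta)$, this threshold is $m^2/12$.

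Two borderline questions remain. We have not decided whether past-eternal solutions exist when $\rho+P$ satisfies the hypothesis of neither part 3 nor part 4 of Theorem \ref{t:past}; this does not happen for the fluids (\ref{eos}). Nor have we found the rate of approach to Minkowski space when $w_0=-1$. Spatial curvature and anisotropy are outside the scope of our proofs.

\appendix

\section{Late-time expansion law: proof of Proposition \ref{p:rate}}\label{a:late}

We remove the oscillating terms by integration by parts, a standard device for oscillating scalar fields (see e.g. \cite{rendall}). Put $b=E/3$, $\xi=h-b$, $\eta=h_\tau$ and $\omega=\varrho/b^2$. Since $v'^2=9\eta^2/(4h)$, Eqs. (\ref{osc}) and (\ref{energy}) give
\begin{equation}\label{bsys}
b^2=\varrho+\xi^2+\tfrac34\eta^2,\qquad
b_\tau=-\tfrac94\eta^2-\tfrac32(1+w)\varrho,\qquad
\eta_\tau=-\tfrac43\xi-3h\eta,\qquad
\xi_\tau=\eta-b_\tau .
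\end{equation}
By the proof of Theorem \ref{t:late}, $b\to0$. From (\ref{bsys}) we have $0<\omega\le1$, $\xi,\eta,h=O(b)$ and $b_\tau=O(b^2)$. Also $w\to w_0$, and $w_\tau=O(b)$ because $\rho\,dw/d\rho=dP/d\rho-w$ is bounded. Therefore
\begin{equation}\label{xi}
\xi=-\tfrac34\eta_\tau+O(b^2),\qquad
(\xi\eta)_\tau=2\eta^2-\tfrac43(1-\omega)b^2+O(b^3).
\end{equation}
Eliminating $\eta^2$ gives $b_\tau=-\frac32(1+w\omega)b^2-\frac98(\xi\eta)_\tau+O(b^3)$. Using also $(\ln\varrho)_\tau=-3(1+w)(b+\xi)$, we obtain
\begin{align}
\left(\frac1b-\frac{9\xi\eta}{8b^2}\right)_\tau&=\frac32(1+w\omega)+O(b),\label{av1}\\
\left(\ln\omega-\frac94(1+w)\eta-\frac{9\xi\eta}{4b}\right)_\tau&=-3w(1-\omega)b+O(b^2).\label{av2}
\end{align}
Since $w_0>-1$, Eq. (\ref{av1}) gives $c\le b\tau\le C$ at late times. Thus $\int^\infty b\,d\tau=\infty$ and $\int^\infty b^2d\tau<\infty$. By (\ref{av2}), the quantity $\ln\omega+3\int^\tau w(1-\omega)b\,d\tau$ has a finite limit.

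Let $w_0\ne0$. If $\int^\infty(1-\omega)b\,d\tau$ is finite, then $\omega$ converges, and its limit must be $1$. If it is infinite, then $w_0<0$ would give $\omega\to\infty$, which is impossible, while $w_0>0$ gives $\omega\to0$. So $w\omega$ has a limit $\bar w$, and this is also true for $w_0=0$, with $\bar w=0$. By (\ref{av1}), $b\tau\to2/[3(1+\bar w)]$. By (\ref{xi}), $N=\int b\,d\tau+O(1)$, so $\ln a/\ln t$ has the same limit. When $\omega\to1$, the first equation of (\ref{bsys}) gives $h/b\to1$, and hence $3H^2/\rho\to1$.

It remains to show that $\omega\to1$ is exceptional when $w_0>0$. Let $A_n$ be the set of data for which $\omega\ge1/2$ for all $N\ge n$. At such $N$ we have $E^2\le18\varrho$, so $v\le C\varrho^{3/4}$ and $|v'|\le C\varrho^{1/4}$ with an absolute constant $C$. This region has area $O(\varrho)$. The area of $A_n$ is therefore at most $Ce^{3N}\varrho(N)$, which tends to zero because $w_0>0$. \qed

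\section{Power-law attractors: proof of Proposition \ref{p:scal}}\label{a:scal}

Let $s=\sigma N\to+\infty$ with $\sigma=\pm1$, and put $\mu=-\frac98\sigma(1+w_\infty)$. The hypotheses say that $\mu>0$ and $\mu+3\sigma>0$. Define
\[
x=\varrho^{-3/8}v,\qquad p=\varrho^{-3/8}(v_s-\mu v),\qquad \epsilon=\frac{3\varrho_s}{8\varrho}-\mu ,
\]
so that $\epsilon\to0$. With $k=2\mu+3\sigma>0$ and $\Phi(x)=\frac12\mu(\mu+3\sigma)x^2+\frac32x^{-2/3}$, Eq. (\ref{osc}) becomes
\begin{equation}
x_s=p-\epsilon x,\qquad p_s=-kp-\Phi_x-\epsilon p-\varrho^{-1/2}x^{-1/3}.
\end{equation}
The potential $\Phi$ is uniformly convex, with its minimum at $x_*^{-8/3}=\mu(\mu+3\sigma)$. Hence $(x-x_*)\Phi_x\ge\Phi(x)-\Phi(x_*)\ge c(x-x_*)^2$. Consider
\[
L=\Phi(x)-\Phi(x_*)+\tfrac14p^2+\tfrac14\left[p+k(x-x_*)\right]^2 .
\]
Each of $x^2$, $x^{-2/3}$ and $p^2$ is at most $C(1+L)$. The terms containing $\epsilon$ and $\varrho^{-1/2}$ therefore contribute $o(1)(1+L)$ to $L_s$, and
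\[
L_s=-\tfrac k2\left[p^2+(x-x_*)\Phi_x\right]+o(1)(1+L)\le-cL+o(1)
\]
for large $s$. Thus $L\to0$, which means $x\to x_*$ and $v_s/v\to\mu$. Finally, $\dot H/H^2=\frac23\sigma v_s/v$ and $\rho/(\zeta H^4)=24x^{-8/3}$, which gives (\ref{scal}). \qed

\section{The big rip criterion: proof of Theorem \ref{t:rip}}\label{a:rip}

We use only that $\varrho$ is $C^1$ and increases to infinity. The remaining lifetime is proportional to $T=\int^\infty dN/h$. By (\ref{force}), $v''+3v'\ge-o(1)$, so there is $N_0\ge1$ with
\begin{equation}\label{vp}
v'\ge-1\qquad\text{for }N\ge N_0 .
\end{equation}
We shall use twice that a positive, decreasing, integrable function is $o(1/N)$.

\emph{Step 1: lower bound on $h$.} Fix $M\ge N_0$ and put
\[
K=\varrho(M),\qquad \lambda=\min\left\{(K/2)^{1/2},\,(MK/20)^{1/4}\right\},\qquad V=\lambda^{3/2}.
\]
Take $M$ so large that $V\ge1$. Suppose that $v\le V$ on an interval $[N_1,N_1+x]\subset[M,\infty)$. There $\mathcal F\ge G:=\frac12KV^{-5/3}$, so (\ref{vp}) gives $v'(N_1+y)\ge-e^{-3y}+\frac G3(1-e^{-3y})$ for $0\le y\le x$. Integrating,
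\begin{equation}\label{climb}
v(N_1+x)\ge v(N_1)-\tfrac13+\tfrac G3\max\left\{0,\,x-\tfrac13\right\}.
\end{equation}
It follows that $x\le\frac13+4V/G=\frac13+8\lambda^4/K<M$. So $v$ exceeds $V$ somewhere in $[M,2M]$. By (\ref{climb}), it never again falls below $V-\frac13\ge V/2$. Thus, for all large $M$,
\begin{equation}\label{low}
h(2M)\ge c\,\min\left\{\varrho(M)^{1/2},\,[M\varrho(M)]^{1/4}\right\}.
\end{equation}
In particular $h\to\infty$, and $R\to\infty$ by (\ref{dict}) and (\ref{vp}).

If $J<\infty$, then $\varrho/N^3\to\infty$. The minimum in (\ref{low}) is then eventually the second entry, and $T<\infty$. This proves one half of the theorem.

\emph{Step 2: upper bound on $h$.} Increase $N_0$ so that $h\ge1$ and $\varrho\ge1$ on $[N_0,\infty)$. For $M\ge N_0$ put $U=[M\varrho(M)]^{3/8}\ge1$ and $Q(M)=\max_{[N_0,M]}E$. If $v(M)>U$, let $[N_1,M]$ be the largest subinterval of $[N_0,M]$ ending at $M$ on which $v\ge U$. Then $v(N_1)\le U+v(N_0)$. On this interval
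\[
(v'+3v)'\le\varrho(M)\,U^{-5/3}=U/M ,
\]
so $v'+3v\le3v(N_1)+\sqrt{2Q(M)}+U$. Consequently $v(M)\le v(N_1)+\frac13[\sqrt{2Q(M)}+U]$. Whether or not $v(M)>U$, we get
\begin{equation}\label{up}
h(M)\le C\left\{[M\varrho(M)]^{1/4}+Q(M)^{1/3}\right\}.
\end{equation}
The last term accounts for the overshoots.

\emph{Step 3: bound on the energy.} From now on assume $T<\infty$; we must show that $J<\infty$. Since $h\ge1$, Eq. (\ref{energy}) gives $Q\le C\varrho$. By (\ref{up}), the decreasing function $1/[(N\varrho)^{1/4}+\varrho^{1/3}]$ is integrable, and therefore $\varrho/N^3\to\infty$. Now (\ref{low}) yields $h\ge cN$. We insert this in (\ref{energy}) and integrate by parts:
\[
E(N)\le C+C\int_{N_0}^N\frac{\varrho'(n)}{n}\,dn
\le C+C\,\frac{\varrho(N)}{N}+C\int_{N_0}^N\frac{\varrho(n)}{n^2}\,dn .
\]
As $n^{-3/2}$ is integrable, it follows that
\begin{equation}\label{Q}
Q(N)\le C\max_{N_0\le n\le N}n^{-1/2}\varrho(n).
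\end{equation}

\emph{Step 4: summation of the overshoots.} Let $B$ be the set of $N\ge N_0$ for which some $n\in[N_0,N]$ satisfies
\begin{equation}\label{bad}
\left[n^{-1/2}\varrho(n)\right]^{1/3}>[N\varrho(N)]^{1/4}.
\end{equation}
Outside $B$, Eqs. (\ref{up}) and (\ref{Q}) give $(N\varrho)^{-1/4}\le C/h$, which is integrable. It remains to estimate the integral over $B$.

Raising (\ref{bad}) to the twelfth power and using $\varrho(N)\ge\varrho(n)$, we find $\varrho(n)>n^2N^3$. Let $j\ge0$ be such that $2^j\le n<2^{j+1}$, and put $K_j=\varrho(2^{j+1})$. For each $j$ there are two possibilities.
\begin{itemize}
\item $2^j\le N<2^{j+1}$. Then $\varrho(N)>4^jN^3$, so $(N\varrho)^{-1/4}<2^{-j/2}/N$. These $N$ contribute at most $2^{-j/2}\ln2$.
\item $N\ge2^{j+1}$. Then $\varrho(N)\ge K_j>4^jN^3$, so $N<L_j:=(4^{-j}K_j)^{1/3}$. These $N$ contribute at most
\[
\int_0^{L_j}(NK_j)^{-1/4}\,dN=\tfrac43\,2^{-j/2}.
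\]
\end{itemize}
Both bounds are summable over $j$. Hence $\int_B(N\varrho)^{-1/4}dN<\infty$, and $J<\infty$. \qed

\section{The initial state: proof of Theorem \ref{t:past}}\label{a:past}

Put $s=-N$ and $X=h^2$. By (\ref{dict}), the variable $u=-36\zeta\dot H$ equals $3v^{1/3}v_s$, and (\ref{osc}) becomes
\begin{equation}\label{Xu}
X_s=\frac49u,\qquad u_s=3(u-1)+\frac{3\varrho+u^2/9}{X}.
\end{equation}
By Lemma \ref{l:ex}, all solutions exist for all $s\ge0$.

\emph{Part 1.} If $u<1$ always, then $X\le X(0)+\frac49s$ for $s\ge0$. Hence $\int^\infty ds/h=\infty$, and the solution is past-eternal.

Otherwise, since $u_s>0$ whenever $u\ge1$, there is $s_1$ such that $u>1$ on $[s_1,\infty)$. In particular $v$ increases there. We have
\begin{equation}\label{back}
(e^{-3s}v_s)_s=e^{-3s}\varrho\,v^{-5/3}-e^{-3s}v^{-1/3}.
\end{equation}
The integral of $e^{-3s}v^{-1/3}$ over $[s_1,\infty)$ is at most $\frac13e^{-3s_1}v(s_1)^{-1/3}$. This is smaller than $e^{-3s_1}v_s(s_1)$, because $u(s_1)>1$. Therefore $e^{-3s}v_s\to3\Lambda$ for some $\Lambda\in(0,\infty]$, and $e^{-3s}v\to\Lambda$. Thus $a^2h\to\Lambda^{2/3}$, and $a=0$ is reached in a finite time.

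If $\int^\infty\varrho e^{-8s}ds<\infty$, then $v\ge ce^{3s}$ and (\ref{back}) show that $\Lambda<\infty$. Conversely, if $\Lambda<\infty$, then $v\le Ce^{3s}$ and (\ref{back}) show that this integral is finite. This is condition (\ref{a7}). When it holds, $a\dot a\to\ell$ and $\dot H/H^2=-\frac23v_s/v\to-2$, as claimed.

\emph{Part 2.} The condition that $u>1$ for some $s\ge0$ is open in the data, so the past-eternal data form a closed set. Let $A_n$ be its subset with $X(0)\le n$, and let $S\ge n\ge1$. Along any solution from $A_n$ we have $X\le2S$ on $[S,S+1]$. Since $|u|\le2-u$ when $u<1$, also
\[
\int_S^{S+1}|u|\,ds\le2+\tfrac94X(S)\le7S .
\]
The solution therefore spends at least half of $[S,S+1]$ in the region $D_S=\{X\le2S,\ |u|\le14S\}$. The area of this region in the $(v,v_s)$ half-plane is
\[
|D_S|=\int_0^{(2S)^{3/4}}\tfrac{28}{3}\,S\,v^{-1/3}\,dv=14\sqrt2\,S^{3/2}.
\]
The flow from $0$ to $s$ multiplies areas by $e^{3s}$. By Fubini's theorem, $\frac12|A_n|\le\int_S^{S+1}e^{-3s}|D_S|\,ds$, and the right-hand side tends to zero as $S\to\infty$.

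\emph{Part 3.} Suppose that a solution is past-eternal, so that $u<1$. By (\ref{ray}) and the hypothesis, there are $\delta>0$ and $t_0<-1$ such that
\begin{equation}\label{conv}
\frac{d}{dt}(a^3\dot u)\ge\delta a^3\qquad\text{for }t\le t_0 .
\end{equation}
If $\dot u\le0$ at some time in this range, then $\dot u(t_1)<0$ at an earlier time $t_1$. Since $a$ is increasing, (\ref{conv}) gives $\dot u(t)\le\dot u(t_1)$ for all $t<t_1$. Then $u\to+\infty$ as $t\to-\infty$, which is impossible. Hence $\dot u>0$ on $(-\infty,t_0]$.

If $u$ were negative somewhere in this range, we would have $\dot H\ge c>0$ at all earlier times, and $H$ would vanish. So $0\le u<1$ and $H\le C|t|$. It follows that $a(t')\ge c\,a(t)$ for $t-1/|t|\le t'\le t$. Integrating (\ref{conv}) over this interval and using $\dot u>0$, we find $\dot u(t)\ge c/|t|$. This is not integrable at $-\infty$, which contradicts the boundedness of $u$.

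\emph{Part 4.} By hypothesis, there is $s_0$ such that $\varrho_s=8\zeta(\rho+P)\le1/9$ for $s\ge s_0$. Fix any $X(s_0)>2\varrho(s_0)+1/54$, and let $u(s_0)$ vary in $[1/2,1]$. As long as $1/2\le u\le1$, Eq. (\ref{Xu}) gives $(X-2\varrho)_s\ge0$, so the inequality $X>2\varrho+1/54$ persists. Under this inequality, (\ref{Xu}) gives $u_s<0$ at $u=1/2$ and $u_s>0$ at $u=1$.

We conclude by the shooting argument of Wa\.zewski \cite{waz}. Both sides of the strip are crossed transversally. The values of $u(s_0)$ for which the first exit is through $u=1/2$, and those for which it is through $u=1$, thus form two disjoint, relatively open subsets of $[1/2,1]$. Each contains an endpoint. Since the interval is connected, some value belongs to neither, and its solution has $1/2<u<1$ for all $s\ge s_0$. By part 1 this solution is past-eternal. Along it $X\to\infty$, $\dot H$ is bounded and $\varrho<X/2$. Hence $w_{\rm eff}\to-1$, $F\to\infty$ and $\rho/(FH^2)\to0$. Different choices of $X(s_0)$ give different solutions. \qed

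\begin{thebibliography}{99}

\bibitem{star} A.~A. Starobinsky, Phys. Lett. B {\bf 91}, 99 (1980).

\bibitem{cardone} V.~F. Cardone, C. Tortora, A. Troisi and S. Capozziello, Phys. Rev. D {\bf 73}, 043508 (2006), arXiv:astro-ph/0511528.

\bibitem{CG} S. Chakraborty and D. Gregoris, \emph{Cosmological evolution with quadratic gravity and nonideal fluids}, arXiv:2103.07718.

\bibitem{ACU} A. Alho, S. Carloni and C. Uggla, \emph{On dynamical systems approaches and methods in $f(R)$ cosmology}, JCAP {\bf 08}, 064 (2016).

\bibitem{ALM} A. Alho, M. Lima and F.~C. Mena, \emph{Dynamics of quadratic $f(R)$ cosmology with a perfect fluid: Jordan and Einstein frames}, arXiv:2603.09667.

\bibitem{RR} T.~V. Ruzmaikina and A.~A. Ruzmaikin, Sov. Phys. JETP {\bf 30}, 372 (1970).

\bibitem{BO} J.~D. Barrow and A.~C. Ottewill, J. Phys. A {\bf 16}, 2757 (1983).

\bibitem{ADR} E.~V. Arbuzova, A.~D. Dolgov and L. Reverberi, \emph{Cosmological evolution in $R^2$ gravity}, arXiv:1112.4995.

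\bibitem{ANO} M.~C.~B. Abdalla, S. Nojiri and S.~D. Odintsov, Class. Quantum Grav. {\bf 22}, L35 (2005).

\bibitem{NO} S. Nojiri and S.~D. Odintsov, \emph{Is the future universe singular: Dark Matter versus modified gravity?}, arXiv:0911.2781.

\bibitem{review} J. de Haro, S. Nojiri, S.~D. Odintsov, V.~K. Oikonomou and S. Pan, \emph{Finite-time cosmological singularities and the possible fate of the Universe}, arXiv:2309.07465.

\bibitem{carlson} E.~D. Carlson, P.~R. Anderson, J.~R. Einhorn, B. Hicks and A.~J. Lundeen, \emph{Future singularities if the universe underwent Starobinsky inflation in the past}, arXiv:1607.01699.

\bibitem{AHO} J. Amor\'os, J. de Haro and S.~D. Odintsov, \emph{On $R+\alpha R^2$ loop quantum cosmology}, arXiv:1402.3071.

\bibitem{NOT} S. Nojiri, S.~D. Odintsov and S. Tsujikawa, Phys. Rev. D {\bf 71}, 063004 (2005).

\bibitem{FLS} P.~H. Frampton, K.~J. Ludwick and R.~J. Scherrer, Phys. Rev. D {\bf 84}, 063003 (2011).

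\bibitem{stef} H. \v{S}tefan\v{c}i\'c, Phys. Rev. D {\bf 71}, 084024 (2005).

\bibitem{BGV} A. Borde, A.~H. Guth and A. Vilenkin, Phys. Rev. Lett. {\bf 90}, 151301 (2003).

\bibitem{rendall} A.~D. Rendall, Class. Quantum Grav. {\bf 24}, 667 (2007).

\bibitem{waz} T. Wa\.zewski, Ann. Soc. Polon. Math. {\bf 20}, 279 (1947).

\end{thebibliography}

\end{document}
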